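\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Twistor fibers and compressions of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32L25, 14M15; Secondary: 53C28, 15A60}
\keywords{Twistor fiber, flag manifold, discriminant locus, compression}

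\begin{abstract}
A short proof is given of the theorem of Altavilla, Ballico, Brambilla and
Salamon that counts the twistor fibers in a smooth surface of bidegree $(1,1)$
in the flag manifold. The surface is defined by a $3\times3$ matrix, and its
points over $q\in\PP^2$ are the eigenlines of the compression of that matrix
to $q^\perp$. The count is then read off from the eigenvectors of the matrix.
The same observation determines the discriminant loci of real and of toric
surfaces, and gives a closed equation for the discriminant locus in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to describe, by elementary linear algebra, the position
of a surface $S$ of bidegree $(1,1)$ in the flag manifold $\FF$ relative to the
twistor projection $\pi\colon\FF\to\PP^2$. The description is due to Altavilla,
Ballico, Brambilla and Salamon \cite{ABBS}. If $S$ is smooth and real, it
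contains a circle of twistor fibers and is unramified elsewhere. If it is
smooth and not real, it contains at most two, and nine explicit conditions on
its coefficients give the exact number. We regard this count,
\cite[Theorem~9.3]{ABBS}, as the main theorem. We also prove the other three
theorems of that paper (7.2, 7.5 and 9.5), the last with a corrected formula.

In \cite{ABBS}, one variable is eliminated from the equations of
$S\cap\pi^{-1}(q)$, leaving a conic and a line that depend on $q$. Twistor
fibers are found by factorizing the determinant of the conic, imposing rank
conditions along each of the three resulting lines, and showing that the
equations obtained are pairwise incompatible. The branch locus comes from the
minors of a $4\times3$ matrix expressing tangency. We need none of these steps.

Section~\ref{prelim} fixes notation and normal forms. In Section~\ref{comp} we
identify $S\cap\pi^{-1}(q)$ with the set of eigenlines of an operator on the
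plane $q^\perp$, namely the compression of the matrix $A$ that defines $S$. The
whole fiber lies in $S$ when this operator is a scalar $\mu$. In that case
$\mu$ is an eigenvalue of $A$ that does not depend on $q$, and $q^\perp$
contains corresponding eigenvectors of both $A$ and $A^*$. Either these two
vectors span $q^\perp$, or they are proportional and one quadratic equation
remains.

The main theorem follows in Section~\ref{count} from a table with one row for
each eigenvalue. We also recover the bound of two fibers for all non-real
surfaces of bidegree $(1,1)$, singular ones included, which
\cite[Corollary~8.4]{ABBS} derives from intersection theory and a vanishing
theorem. In Section~\ref{disc}, the trace and determinant of the compression
give the discriminant loci.\smallskip

We close with some comments on earlier work. The model for these questions is
the study of quadrics in the twistor space of $S^4$ by Salamon and Viaclovsky
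\cite{SV}, who work with the quadratic equation induced on each fiber. Surfaces
of higher bidegree in $\FF$, which we do not consider, are treated in
\cite[\S8]{ABBS} and \cite{ABB1,ABB2}; see also the survey \cite{Alt}. For
bidegree $(1,1)$, the paper \cite{ABB2} relies on \cite{ABBS}, and we know of
no other proof of the main theorem.

Scalar compressions are well known in matrix analysis, where they define the
higher-rank numerical ranges of Choi, Kribs and \.Zyczkowski.
Lemma~\ref{null}(i) is a case of \cite[Proposition~2.2]{CKZ}, whose uniqueness
argument we repeat, and the role of the middle eigenvalue in
Theorem~\ref{real} is a case of \cite[Theorem~2.4]{CKZ}. For $3\times3$
matrices, \cite[Proposition~1]{BPS} relates scalar compressions to elliptical
numerical ranges, with a division into cases like that of Lemma~\ref{null}.
Accordingly, the first three equations of Theorem~\ref{main} also occur in the
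ellipticity test of Keeler, Rodman and Spitkovsky \cite{KRS}. Our contribution
is to translate the twistor problem into these terms and to carry out the count
there. No result of the papers just cited is assumed below.

\section{Preliminaries}\label{prelim}

We adopt the conventions of \cite{ABBS}. Elements of $\CC^3$ are row vectors,
${}^\vee$ is the transpose, ${}^*$ is the conjugate transpose, and the
Hermitian product of $u$ and $v$ is $uv^*$. A non-zero vector and its
projective class are denoted by the same letter. The flag manifold is
\[ \FF=\{(p,\ell)\in\PP^2\times\PP^{2\vee}\mid p\ell=0\},\]
where $\ell$ is a column. Its real structure is $j(p,\ell)=(\ell^*,p^*)$, and
$\pi(p,\ell)=p^*\times\ell$ is the point of $\PP^2$ orthogonal to both $p$ and
$\ell^*$. The fibers of $\pi$ are the \emph{twistor fibers}.

A surface of bidegree $(1,1)$ is a divisor
\[ S_A=\{(p,\ell)\in\FF\mid pA\ell=0\},\]
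where $A$ is a non-scalar $3\times3$ matrix, determined up to $A\mapsto sA+tI$
with $s\ne0$. It is \emph{real} if $j(S_A)=S_A$. A unitary change of
coordinates respects $j$ and $\pi$, and conjugates $A$.

\begin{definition}
Given $S_A$, let $\Dd_0$ be the set of $q\in\PP^2$ with
$\pi^{-1}(q)\subset S_A$. The \emph{branch locus} $\Rr$ is the set of $q$ for
which $S_A\cap\pi^{-1}(q)$ is a single point, and the \emph{discriminant locus}
is $\Dd=\Dd_0\cup\Rr$.
\end{definition}

The following normal forms are those of \cite{ABBS}.

\begin{lemma}\label{forms}
A surface of bidegree $(1,1)$ is real if and only if it can be defined by a
Hermitian matrix. The surface $S_A$ is smooth if and only if $A$ has distinct
eigenvalues, and then in suitable unitary coordinates we may take
\begin{equation}\label{tri}
A=\begin{pmatrix}0&a&b\\0&1&c\\0&0&\la\end{pmatrix},
\qquad \la\in\CC\setminus\{0,1\}.
\end{equation}
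\end{lemma}

\begin{proof}
We have $j(S_A)=S_{A^*}$, so Hermitian matrices give real surfaces. If $S_A$ is
real, the Hermitian matrices $A+A^*$ and $i(A-A^*)$ lie in the span of $A$ and
$I$. One of them is non-scalar, and it defines $S_A$.

A point $(p,\ell)\in\FF$ is a singular point of $S_A$ exactly when the
differential of $pA\ell$ is a multiple of that of $p\ell$, that is, $pA=\mu p$
and $A\ell=\mu\ell$ for some $\mu$. If the eigenvalues are distinct,
diagonalizing $A$ shows that these equations contradict $p\ell=0$. By Schur's
theorem, $A$ is upper triangular in suitable unitary coordinates, with its
eigenvalues in any prescribed order. If one is repeated, put it first and last;
then $p=(0,0,1)$, $\ell=(1,0,0)^\vee$ is a singular point. Otherwise, a
substitution $A\mapsto sA+tI$ gives \eqref{tri}.
\end{proof}

\section{Fibers and compressions}\label{comp}

This section contains the three lemmas on which everything rests. For
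$q\in\PP^2$, the \emph{compression} $A_q$ is the endomorphism of $q^\perp$ that
sends $u$ to the orthogonal projection of $uA$ on $q^\perp$.

\begin{lemma}\label{eigen}
The map $(p,\ell)\mapsto p$ identifies $S_A\cap\pi^{-1}(q)$ with the set of
eigenlines of $A_q$. Thus $q\in\Dd_0$ if $A_q$ is scalar, $q\in\Rr$ if $A_q$ is
not diagonalizable, and $q$ has exactly two preimages in $S_A$ if $A_q$ has
distinct eigenvalues.
\end{lemma}

\begin{proof}
A point of $\pi^{-1}(q)$ is a pair of orthogonal lines $p,\ell^*$ in the
two-dimensional space $q^\perp$, and is determined by an arbitrary choice of
$p$. The equation $pA\ell=0$ says that $A_q(p)$ is orthogonal to $\ell^*$, in
other words that it is a multiple of $p$.
\end{proof}

Call a two-dimensional subspace $W\subset\CC^3$ a \emph{null plane} of a matrix
$N$ if $uNv^*=0$ for all $u,v\in W$. Then $A_q$ is the scalar $\mu$ if and only
if $q^\perp$ is a null plane of $A-\mu I$. So the twistor fibers in $S_A$
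correspond bijectively to the null planes of the matrices $A-\mu I$.

\begin{lemma}\label{null}
\begin{enumerate}
\item[(i)] The matrix $N=A-\mu I$ has a null plane for at most one
$\mu\in\CC$, and such a $\mu$ is an eigenvalue of $A$.
\end{enumerate}
Suppose that $N$ has rank $2$, and choose a non-zero row $x$ and a non-zero
column $m$ with $xN=0$ and $Nm=0$.
\begin{enumerate}
\item[(ii)] If $x$ and $m^*$ are independent, then $N$ has exactly one null
plane when $xN^*m=0$, and none otherwise.
\item[(iii)] If $x$ and $m^*$ are proportional, then the null planes of $N$
correspond bijectively to the points $w\in\PP(x^\perp)$ with $wNw^*=0$, by
$w\mapsto\CC x+\CC w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two planes in $\CC^3$ share a unit vector $u$. If they are null for $A-\mu I$
and $A-\mu'I$, then $\mu=uAu^*=\mu'$. If $W$ is a null plane of $N$, then
$u\mapsto uN$ maps $W$ into the line $W^\perp$, and so kills a non-zero vector
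of $W$. This proves (i).

In rank $2$, it also shows that $x\in W$. Since $W$ is null for $N^*$ as well,
$m^*\in W$. In case (ii), the only candidate is therefore the span of $x$ and
$m^*$. Three of the four values of $uNv^*$ on this basis are zero, and the
fourth is $m^*Nx^*=\overline{xN^*m}$. In case (iii), the candidates are the
planes $\CC x+\CC w$ with $w\in\PP(x^\perp)$. As $xN=0$ and $Nx^*=0$, three of
the four values are again zero, and the fourth is $wNw^*$.
\end{proof}

The equation in (iii) is solved as in \cite[Corollary~9.2]{ABBS}.

\begin{lemma}\label{quad}
Let $M=\left(\begin{smallmatrix}\alpha&e\\0&\beta\end{smallmatrix}\right)$ with
$\gamma=\bar\alpha\beta\ne0$, and let $Z=\{w\in\PP^1\mid wMw^*=0\}$. If $e=0$,
then $Z$ is a circle when $\gamma$ is real and negative, and is empty
otherwise. If $e\ne0$, then $Z$ has two points, one or none according as
\[ \Delta=|e|^4-4|e|^2\re\gamma-4(\im\gamma)^2 \]
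is positive, zero or negative.
\end{lemma}

\begin{proof}
As $\alpha\ne0$, we may write $w=(z,1)$, and the equation is
$\alpha|z|^2+ez+\beta=0$. The case $e=0$ is clear. Otherwise, multiply by
$\bar\alpha|e|^2$ and set $\zeta=\bar\alpha ez$ to get
$|\zeta|^2+|e|^2(\zeta+\gamma)=0$. The imaginary part gives
$\im\zeta=-\im\gamma$. The real part is then a monic quadratic in $\re\zeta$
with discriminant $\Delta$.
\end{proof}

\section{The number of twistor fibers}\label{count}

We can now prove \cite[Theorem~9.3]{ABBS}. The cases are numbered as in that
paper, and the statement records that the list is exhaustive.

\begin{theorem}\label{main}
Let $A$ be given by \eqref{tri}, with $(a,b,c)\ne(0,0,0)$, and write
$\la=\la_0+i\la_1$. The following nine conditions are mutually exclusive. The
surface $S_A$ contains exactly one twistor fiber in the cases
\begin{enumerate}
\item[(i)] $bc\ne0$ and $(1-\la)|b|^2-\la|c|^2-a\bar bc=0$;
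\item[(ii)] $ac\ne0$ and $(1-\la)|a|^2+|c|^2+a\bar bc=0$;
\item[(iii)] $ab\ne0$ and $\la|a|^2+|b|^2-a\bar bc=0$;
\item[(iv)] $b=c=0$ and $|a|^4-4(|\la|^2-\la_0)|a|^2-4\la_1^2=0$;
\item[(v)] $a=c=0$ and $|b|^4-4(1-\la_0)|b|^2-4\la_1^2=0$;
\item[(vi)] $a=b=0$ and $|c|^4-4\la_0|c|^2-4\la_1^2=0$.
\end{enumerate}
It contains exactly two in the cases
\begin{enumerate}
\item[(vii)] $b=c=0$ and $|a|^4-4(|\la|^2-\la_0)|a|^2-4\la_1^2>0$;
\item[(viii)] $a=c=0$ and $|b|^4-4(1-\la_0)|b|^2-4\la_1^2>0$;
\item[(ix)] $a=b=0$ and $|c|^4-4\la_0|c|^2-4\la_1^2>0$.
\end{enumerate}
In every other case it contains none.
\end{theorem}

\begin{proof}
We count the null planes of $N=A-\mu I$ for each eigenvalue $\mu$. These three
matrices have rank $2$, and the data of Lemma~\ref{null} are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\mu & x & m^\vee & xN^*m\\\hline
\la & (0,0,1) & (ac+(\la-1)b,\ \la c,\ \la^2-\la)
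    & a\bar bc+(\la-1)|b|^2+\la|c|^2\\
1 & (0,1-\la,c) & (a,1,0) & a\bar bc+(1-\la)|a|^2+|c|^2\\
0 & (\la,-\la a,ac-b) & (1,0,0) & a\bar bc-\la|a|^2-|b|^2
\end{array}
\]
In the three rows, $x$ and $m^*$ are proportional exactly when the pair
$(b,c)$, $(a,c)$, $(a,b)$, respectively, is zero.

If the pair is non-zero, there is one null plane when the last entry of the row
vanishes, and none otherwise. That entry cannot vanish if just one member of
the pair is zero. This gives (i), (ii), (iii).

If the pair is zero, then $x^\perp$ is a coordinate plane, on which $N$ is
respectively
\begin{equation}\label{blocks}
\begin{pmatrix}-\la&a\\0&1-\la\end{pmatrix},\quad
\begin{pmatrix}-1&b\\0&\la-1\end{pmatrix},\quad
\begin{pmatrix}1&c\\0&\la\end{pmatrix},
\qquad\text{with}\quad \gamma=|\la|^2-\bar\la,\quad 1-\la,\quad \la.
\end{equation}
The upper right entry is non-zero by hypothesis. Lemma~\ref{quad} gives one
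null plane in cases (iv)--(vi), two in cases (vii)--(ix), and none if
$\Delta<0$.

The three conditions arising from one row visibly exclude each other. By
Lemma~\ref{null}(i), at most one row contributes a null plane.
\end{proof}

The upper bound does not depend on smoothness.

\begin{proposition}\label{two}
A surface of bidegree $(1,1)$ that contains more than two twistor fibers is
real and smooth.
\end{proposition}

\begin{proof}
By Lemma~\ref{null}(i), a single matrix $N=A-\mu I$, of rank $1$ or $2$, has
more than two null planes. If $N=r^*s$ has rank $1$, then
$uNv^*=(ur^*)(sv^*)$, and the only null planes are $r^\perp$ and $s^\perp$. So
$N$ has rank $2$, and we are in case (iii) of Lemma~\ref{null}. In a suitable
orthonormal basis ending with a multiple of $x$, we then have $N=M\oplus0$ with
$M$ as in Lemma~\ref{quad}. That lemma forces $e=0$ and $\beta/\alpha<0$. Hence
the surface is defined by $N/\alpha=\diag(1,\beta/\alpha,0)$, which is
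Hermitian with distinct eigenvalues.
\end{proof}

\section{Discriminant loci}\label{disc}

We first find an equation for $\Dd$, and then specialize to diagonal matrices.

\subsection{The general equation}
Let $\adj A$ denote the transposed matrix of cofactors of $A$.

\begin{theorem}\label{equation}
The discriminant locus of any surface $S_A$ is the zero set of
\[ R(q)=\big(|q|^2\tr A-qAq^*\big)^2-4|q|^2\,q(\adj A)q^*.\]
Over its complement, $\pi\colon S_A\to\PP^2$ is a two-sheeted covering. This
complement is dense if $S_A$ is smooth.
\end{theorem}

\begin{proof}
The expression is homogeneous and is invariant under unitary changes of
coordinates, so we may assume $q=(0,0,1)$. Then $A_q$ is the upper left
$2\times2$ block of $A$. Its trace is $\tr A-qAq^*$ and its determinant is
$q(\adj A)q^*$. Thus $R(q)$ is the discriminant of the characteristic
polynomial of $A_q$, and Lemma~\ref{eigen} gives the first claim. The second
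holds because eigenlines of simple eigenvalues vary continuously. Finally,
$R(0,0,1)=1$ for the matrix \eqref{tri}, so the zero set of the polynomial $R$
has empty interior.
\end{proof}

For the matrix \eqref{tri}, the only non-zero row of $\adj A$ is the first,
which is $(\la,-\la a,ac-b)$. Setting $s_i=|q_i|^2$ and
$\sigma=aq_0\bar q_1+bq_0\bar q_2+cq_1\bar q_2$, we obtain
\begin{equation}\label{explicit}
R(q)=\big((\la+1)s_0+\la s_1+s_2-\sigma\big)^2
-4|q|^2q_0\big(\la\bar q_0-\la a\bar q_1+(ac-b)\bar q_2\big).
\end{equation}
The square in \eqref{explicit} equals
$((\la-1)s_0+\la s_1+s_2+\sigma)^2-4(\sigma-s_0)(\la s_0+\la s_1+s_2)$, so
\begin{equation}\label{long}
\begin{aligned}
R(q)={}&\big((\la-1)s_0+\la s_1+s_2+\sigma\big)^2\\
&-4\Big\{(\la-1)\big(s_0s_2-aq_0\bar q_1s_2+bq_0\bar q_2(s_0+s_1)\big)\\
&\qquad\quad+acq_0\bar q_2|q|^2+cq_1\bar q_2(\la s_0+\la s_1+s_2)\Big\}.
\end{aligned}
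\end{equation}

\begin{remark}
Formula \eqref{long} corrects the one in \cite[Theorem~9.5]{ABBS}, where the
points of $\Dd_0$ are counted as part of the branch locus. After $q$ is
replaced by $\bar q$, the two agree except for the coefficients of $b$ and $ac$
inside the braces. To see that a correction is needed, take $\la=2$, $a=c=0$,
$b=-4$ and $q=(1,0,1)$. The polynomial printed there vanishes at $q$. However,
$A_q$ has eigenvectors $(0,1,0)$ and $(1,0,-1)$ with eigenvalues $1$ and $3$,
so $q$ has exactly two preimages.
\end{remark}

\subsection{Diagonal matrices}
It remains to prove Theorems 7.2 and 7.5 of \cite{ABBS}. Together they cover
the case $a=b=c=0$ omitted from Theorem~\ref{main}. In that case the blocks
\eqref{blocks} are diagonal. By Lemmas~\ref{null} and~\ref{quad}, an eigenvalue
contributes a circle of twistor fibers if its $\gamma$ is real and negative,
and none otherwise.

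\begin{theorem}\label{real}
For a smooth real surface of bidegree $(1,1)$, the branch locus $\Rr$ is empty
and $\Dd_0$ is a circle, which is an orbit of a maximal torus of $SU(3)$. The
surface is an unramified double cover over $\PP^2\setminus\Dd_0$.
\end{theorem}

\begin{proof}
Choose $A$ Hermitian. Every $A_q$ is then Hermitian, hence diagonalizable, so
$\Rr=\varnothing$. Diagonalizing $A$ with increasing eigenvalues, we may take
$A=\diag(0,1,\la)$ with $\la>1$. Only the middle block in \eqref{blocks} has
$\gamma<0$. Its null planes are spanned by $(0,1,0)$ and $(z,0,1)$ with
$|z|^2=\la-1$. Taking orthogonal complements,
\[ \Dd_0=\{q\in\PP^2\mid q_1=0,\ |q_2|^2=(\la-1)|q_0|^2\},\]
a circular orbit of the diagonal torus. The last claim follows from
Theorem~\ref{equation}.
\end{proof}

\begin{remark}
This double cover is trivial, because one can choose the larger or the smaller
eigenvalue of $A_q$. The two eigenlines are orthogonal, so $j$ exchanges the
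sheets. These sheets give the orthogonal complex structures $\pm J_S$ of
\cite[Corollary~7.4]{ABBS}.
\end{remark}

\begin{theorem}\label{toric}
Let $A=\diag(0,1,\la)$ with $\la\notin\RR$. Then $S_A$ contains no twistor
fiber, and is a double cover of $\PP^2$ branched over the zero set of
\[ \big((\la-1)|q_0|^2+\la|q_1|^2+|q_2|^2\big)^2-4(\la-1)|q_0|^2|q_2|^2.\]
This set is a two-dimensional orbit of the diagonal torus.
\end{theorem}

\begin{proof}
None of the values of $\gamma$ in \eqref{blocks} is real, so
$\Dd_0=\varnothing$. The first sentence now follows from
Theorem~\ref{equation} and \eqref{long}.

Choose square roots $\delta_0,\delta_1,\delta_2$ of $1-\la,\ \la,\ -1$. The
displayed polynomial is the product of the four expressions
$\delta_1|q_1|\pm\delta_0|q_0|\pm\delta_2|q_2|$. No two of the $\delta_i$ have
a real ratio, since no two of their squares do. So they satisfy a non-trivial
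real relation $\sum r_i\delta_i=0$, unique up to scale, and every $r_i$ is
non-zero. The product therefore vanishes exactly when $(|q_0|,|q_1|,|q_2|)$ is
proportional to $(|r_0|,|r_1|,|r_2|)$.
\end{proof}

\end{document}
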